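\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\Aa}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\Op}{\mathcal A}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite energy solutions in dynamical perfect plasticity]{Uniqueness and non-uniqueness of finite energy solutions in dynamical perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

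\begin{abstract}
We study dynamical perfect plasticity as a constrained boundary value Friedrichs' system, for finite energy data in a Lipschitz domain. Dissipative solutions always exist. We prove that they are unique in $L^2$, with no regularity in time, if and only if smooth fields are dense among the admissible stresses with square integrable normal trace. They then coincide with the variational solutions and satisfy the energy balance. We establish this density for the anti-plane model of Babadjian and Mifsud, and for a class of vectorial models including those of Von Mises, Tresca and Mohr--Coulomb. For general elasticity sets uniqueness fails: in a domain of class $C^{1,\alpha}$, with any $\alpha<1$, a body initially at rest under a smooth load may have two dissipative evolutions. In the scalar case this cannot happen in a domain of class $C^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}

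\noindent A constrained Friedrichs' system is a symmetric hyperbolic system $\partial_tU+\sum_iA_i\partial_{x_i}U=F$ whose unknown is forced to stay in a closed convex set $\mathbf K$. In the whole space, Despr\'es, Lagouti\`ere and Seguin \cite{DLS} showed that such a problem is well posed in $L^2$ when it is written with the entropies $|U-\kappa|^2$, $\kappa\in\mathbf K$. Without constraint, Mifsud, Despr\'es and Seguin \cite{MDS} did the same in a domain $\Om$ for the boundary conditions $(A_\nu-M)U=0$ of Friedrichs \cite{F}, where $A_\nu=\sum_i\nu_iA_i$. Combining both notions, one calls $U\in L^2(\Om\times(0,T);\mathbf K)$ a \emph{dissipative solution} if
\begin{multline}\label{eq:FS}
\int_0^T\!\!\int_\Om\Big(|U-\kappa|^2\dot\varphi+\sum_{i=1}^nA_i(U-\kappa)\cdot(U-\kappa)\partial_{x_i}\varphi+2F\cdot(U-\kappa)\varphi\Big)\\
+\int_\Om|U_0-\kappa|^2\varphi(0)+\int_0^T\!\!\int_{\partial\Om}M\kappa^+\cdot\kappa^+\varphi\ge0
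\end{multline}
for all $\kappa\in\mathbf K$ and all test functions $\varphi\ge0$. Here $\kappa^+$ is the component of $\kappa$ along $\operatorname{Ker}(A_\nu+M)\cap\operatorname{Im}A_\nu$. This formulation needs neither derivatives nor traces of $U$, and the basic question is whether it determines $U$ in $L^2$.

\medskip

The main example is perfect plasticity, whose dynamical theory goes back to \cite{DL,AL}. There $U=(v,\sigma)$ consists of the velocity and the stress, and only $\sigma$ is constrained, to an elasticity set $K$. Babadjian and Mifsud \cite{BM} treated anti-plane shear, where $K$ is the unit ball of $\R^n$ and the boundary condition is $\sigma\cdot\nu+\lambda^{-1}v=0$, with $\lambda>0$ constant. For a $C^1$ domain and regular compatible data (in particular $v_0\in H^2$), they constructed a unique variational solution, which satisfies a relaxed boundary condition and is dissipative. They proved the converse in $C^2$ domains, for dissipative solutions belonging to $W^{1,\infty}(0,T;L^2)$.

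Babadjian and Crismale \cite{BC} then considered the vectorial model with the condition $\sigma\nu+Sv=0$. They state its well-posedness, and the equivalence of both notions of solution, for Lipschitz domains and general $K$. As in \cite{BM}, the converse is argued at fixed times with $\sigma(t)\in H(\Div)$, which presupposes regularity in time. They also point out a difficulty, which their proof is designed to bypass: it was not known whether admissible stresses can be approximated by smooth ones with convergence of the normal traces in $L^2$, nor whether $\sigma\in K$ in $\Om$ implies $\sigma\nu\in K\nu$ on $\partial\Om$. Later works concern mixed boundary conditions \cite{BL} and interior regularity \cite{BGM}. To our knowledge, uniqueness in $L^2$ has remained open, even for the model of \cite{BM}.

\medskip

The aim of this paper is to settle this question. Let $\KK$ be the set of all $K$-valued $\sigma\in H(\Div,\Om)$ with $\sigma\nu\in L^2(\partial\Om)$, and let $\KK_0$ be the closure of its smooth elements in the natural norm. In Section \ref{sec:wp} we prove that dissipative solutions exist for all finite energy data, and that \emph{they are unique if and only if $\KK_0=\KK$} (Theorem \ref{thm:main}). In that case they are continuous in time, coincide with the variational solutions, and satisfy the energy balance. The domain is only Lipschitz, and both the boundary matrix and the elasticity tensor may be merely measurable in $x$.

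Section \ref{sec:dens} gives conditions under which $\KK_0=\KK$ (Theorem \ref{thm:dens}). In every Lipschitz domain this holds if $K$ is bounded. The problem of \cite{BM} is therefore well posed in $L^2$, and the partial converse of that paper becomes a full equivalence. The same holds for the criteria of Von Mises, Tresca and Mohr--Coulomb, and for all Drucker--Prager cones except possibly one aperture. In the scalar case $K$ may be arbitrary if $\Om$ is of class $C^{1,1}$.

One would like to have no assumption on $K$ at all. In Section \ref{sec:ex} we show that this is impossible. For each $\alpha<1$ we build a $C^{1,\alpha}$ domain of $\R^3$ in which, for $K=\{|\sigma e_3|\le1\}$, the inclusion $\sigma\nu\in K\nu$ fails. There, zero initial data and a smooth load produce two dissipative solutions, both Lipschitz in time (Theorem \ref{thm:ex}). So the class $C^{1,1}$ is optimal in the scalar case, and the well-posedness of the dissipative formulation stated in \cite{BC} requires some restriction on the pair $(\Om,K)$. No result of \cite{BC} is used below. We finally show that, for general Friedrichs' systems, \eqref{eq:FS} fails to determine $U$ even on an interval.

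\section{Mathematical preliminaries}

\subsection{General notation}

Let $n\ge2$. We treat two settings at once. In the \emph{vectorial case}, $m=n$ and $\XX$ is the space of symmetric $n\times n$ matrices, with scalar product $\sigma:\tau$; $b\odot\theta$ is the symmetric tensor product and $Ev$ the symmetric gradient. In the \emph{scalar case}, $m=1$ and $\XX=\R^n$, and we set $\sigma:\tau=\sigma\cdot\tau$, $\tau\theta=\tau\cdot\theta$, $b\odot\theta=b\theta$, $Ev=Dv$. In both cases $\tau:(b\odot\theta)=\tau\theta\cdot b$.

The set $K\subset\XX$ is closed and convex, with $0$ in its interior. Its support function $H(q)=\sup_{\tau\in K}\tau:q$ satisfies $H(q)\ge c|q|$ for some $c>0$, and may be infinite. For an $\XX$-valued measure $q$ we write $H(q)=H(\mathrm dq/\mathrm d|q|)|q|$. The recession cone of $K$ is $K^\infty=\bigcap_{s>0}sK$. We recall that $K+K^\infty=K$, and that $K^\infty$ contains every limit of $\tau_j/|\tau_j|$ with $\tau_j\in K$, $|\tau_j|\to\infty$.

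\subsection{Functional spaces}\label{sec:spaces}

Throughout, $\Om\subset\R^n$ is a bounded open set with Lipschitz boundary $\Gamma$ and outer normal $\nu$. Integrals over $\Om$ and $\Gamma$ are taken with respect to the Lebesgue measure and to $\HH^{n-1}$ unless otherwise indicated, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Om)$. The space $BD(\Om)$, which is $BV(\Om)$ in the scalar case, consists of all $v\in L^1(\Om;\R^m)$ such that $Ev$ is a bounded measure. Such a function has a trace in $L^1(\Gamma)$, and Green's formula holds against fields in $C^1(\overline\Om;\XX)$, see \cite{Bab}.

Let $X$ be the Hilbert space of all $\sigma\in L^2(\Om;\XX)$ for which there are $\Div\sigma\in L^2(\Om;\R^m)$ and $\sigma\nu\in L^2(\Gamma;\R^m)$ with
\begin{equation}\label{eq:green}
(\sigma,Ez)+(\Div\sigma,z)=\int_\Gamma\sigma\nu\cdot z\qquad\text{for all }z\in C^\infty(\overline\Om;\R^m),
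\end{equation}
hence for all $z\in H^1(\Om;\R^m)$. Its norm is that of $(\sigma,\Div\sigma,\sigma\nu)$ in $L^2(\Om)\times L^2(\Om)\times L^2(\Gamma)$. We set
$$\KK=\{\sigma\in X:\sigma\in K\text{ a.e. in }\Om\},\qquad\KK_0=\text{the closure of }C^\infty(\overline\Om;K)\text{ in }X.$$
Both sets are closed and convex, hence weakly closed, and $\KK_0\subset\KK$.

We use the usual inward mollification, as in \cite{DDM}. Let $\rho_r$ be a standard mollifier supported in $B(0,r)$. There are finitely many non-negative $\varphi_j\in C_c^\infty(\R^n)$ with $\sum_j\varphi_j=1$ on $\overline\Om$, and vectors $a_j$, such that $B(x+ra_j,r)\subset\Om$ for $x\in\overline\Om\cap\operatorname{supp}\varphi_j$ and small $r$. If $u$ is a function or a measure on $\Om$, and $\bar u$ is its extension by zero, put
$$R_ru(x)=\sum_j\varphi_j(x)\,(\bar u*\rho_r)(x+ra_j),\qquad x\in\overline\Om.$$
If $\sigma\in\KK$, then $R_r\sigma\in C^\infty(\overline\Om;K)$ by convexity. Since $\sum_j\nabla\varphi_j=0$ in $\Om$, we have $R_r\sigma\to\sigma$ and $\Div R_r\sigma\to\Div\sigma$ in $L^2(\Om)$ as $r\to0$. By weak closedness,
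\begin{equation}\label{eq:crit}
\sigma\in\KK\ \text{ and }\ \limsup_{r\to0}\|R_r\sigma\|_{L^2(\Gamma)}<\infty\quad\Longrightarrow\quad\sigma\in\KK_0.
\end{equation}
In particular, bounded elements of $\KK$ belong to $\KK_0$. It follows that $\KK_0$, like $\KK$, is stable under $(\sigma,\tau)\mapsto(1-\varphi)\sigma+\varphi\tau$ for every Lipschitz $\varphi:\Om\to[0,1]$.

\subsection{Generalized stress/strain duality}

Every continuous linear form on $X$ can be written as
\begin{equation}\label{eq:ell}
\ell(\tau)=\ell_{e,v,w}(\tau):=-(e,\tau)-(v,\Div\tau)+\int_\Gamma w\cdot\tau\nu
\end{equation}
with $e\in L^2(\Om;\XX)$, $v\in L^2(\Om;\R^m)$ and $w\in L^2(\Gamma;\R^m)$. If $p=Ev-e$ and $\sigma\in X$, the distribution $\varphi\mapsto\ell(\varphi\sigma)$ on $\Om$ is the pairing $[\sigma:p]$ of \cite{A,KT}.

\begin{lemma}\label{lem:rep}
Assume that $\sup_{\KK_0}\ell<\infty$. Then $v\in BD(\Om)$, and the measure $q$ on $\overline\Om$ equal to $p=Ev-e$ in $\Om$ and to $(w-v)\odot\nu\,\HH^{n-1}$ on $\Gamma$ satisfies
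$$\ell(\tau)=\int_{\overline\Om}\tau:\mathrm dq\quad\text{for all }\tau\in C^\infty(\overline\Om;\XX),\qquad\sup_{\KK_0}\ell=H(q)(\overline\Om).$$
\end{lemma}

\begin{proof}
As $K$ contains a ball around $0$, we have $|\ell(\tau)|\le C\|\tau\|_\infty$ for smooth $\tau$. Thus $v\in BD(\Om)$, and the first identity is Green's formula. It gives $\sup_{\KK_0}\ell\le H(q)(\overline\Om)$. Conversely, $H(q)(\overline\Om)$ is the supremum of $\int\tau:\mathrm dq$ over simple Borel functions $\tau=\sum_i\tau_i\mathbf 1_{E_i}$ with values in $K$. Each of them is a limit in $L^1(|q|)$ of $K$-valued fields $\sum_i\tau_i\psi_i$, with $\psi_i\ge0$ smooth and $\sum_i\psi_i\le1$.
\end{proof}

\subsection{Monotone operators}\label{sec:mono}

We recall some facts from \cite[Chapters II and III]{Br}. A monotone operator $\Op$ on a Hilbert space $Y$ is maximal if and only if $I+\Op$ is onto. It remains maximal after adding a Lipschitz monotone map defined on $Y$. Let $\Op$ be maximal monotone. If $U_0\in D(\Op)$ and $F\in W^{1,1}(0,T;Y)$, there is a unique Lipschitz $U$ with $U(0)=U_0$ and $\dot U+\Op U\ni F$ a.e., called the \emph{strong solution}. Two strong solutions satisfy
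\begin{equation}\label{eq:contr}
\|U(t)-\tilde U(t)\|\le\|U_0-\tilde U_0\|+\int_0^t\|F-\tilde F\|\dd s.
\end{equation}
The solution map thus extends by continuity to $\overline{D(\Op)}\times L^1(0,T;Y)$, with values in $C([0,T];Y)$. This defines the \emph{weak solution}, which still satisfies \eqref{eq:contr}.

\section{Description of the model}

\subsection{The equations}

Let $\Aa(x)$, $x\in\Om$, and $S(x)$, $x\in\Gamma$, be symmetric operators on $\XX$ and $\R^m$ respectively. We assume that they are Borel in $x$, bounded and uniformly positive definite. With $v=\dot u$, the problem formally reads
$$\begin{cases}
\dot v-\Div\sigma=f,\quad Eu=\Aa\sigma+p&\text{in }\Om\times(0,T),\\
\sigma\in K,\quad\sigma:\dot p=H(\dot p)&\text{in }\Om\times(0,T),\\
\sigma\nu+Sv=0&\text{on }\Gamma\times(0,T).
\end{cases}$$
The model of \cite{BM} is the scalar case with $K$ the unit ball, $\Aa=I$ and $S=\lambda^{-1}$.

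For $U=(v,\sigma)$ we set $|U|_\Aa^2=|v|^2+\Aa\sigma:\sigma$. The energy space $Y=L^2(\Om;\R^m\times\XX)$ carries the norm $\|U\|^2=\int_\Om|U|_\Aa^2$ and the associated scalar product $\langle\cdot,\cdot\rangle$. We also write $\langle a,b\rangle_\Gamma=\int_\Gamma S^{-1}a\cdot b$ and $F=(f,0)$. By \emph{finite energy data} we mean
$$U_0=(v_0,\sigma_0)\in L^2(\Om;\R^m\times K),\qquad f\in L^2(\Om\times(0,T);\R^m).$$
Test functions are smooth with compact support in $\R^n\times(-\infty,T)$, or in $(-\infty,T)$ if they only depend on time.

\subsection{Dissipative formulation}

For this system, \eqref{eq:FS} takes the following form (see \cite{BM,BC}).

\begin{definition}\label{def:diss}
A function $U=(v,\sigma)\in L^2(\Om\times(0,T);\R^m\times K)$ is a \emph{dissipative solution} if, for all $\kappa=(k,\tau)\in\R^m\times K$ and all test functions $\varphi\ge0$,
\begin{multline}\label{eq:diss}
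\int_0^T\!\!\int_\Om\Big(|U-\kappa|_\Aa^2\dot\varphi-2(v-k)\cdot(\sigma-\tau)\nabla\varphi+2f\cdot(v-k)\varphi\Big)+\int_\Om|U_0-\kappa|_\Aa^2\varphi(0)\\
+\frac12\int_0^T\!\!\int_\Gamma S^{-1}(Sk+\tau\nu)\cdot(Sk+\tau\nu)\,\varphi\ge0.
\end{multline}
\end{definition}

In \cite{BM}, all non-negative $\varphi\in W^{1,\infty}(\Om\times(0,T))$ are allowed. The solutions that we construct satisfy \eqref{eq:diss} for this larger class, so our results hold with either convention.

\subsection{Variational formulation}

With finite energy data, the plastic strain rate is only a measure in space and time, and the flow rule is expressed by an energy inequality.

\begin{definition}\label{def:var}
A function $U=(v,\sigma)\in L^2(\Om\times(0,T);\R^m\times K)$ is a \emph{variational solution} if there are $g\in L^2(\Gamma\times(0,T);\R^m)$ and a bounded $\XX$-valued measure $q$ on $\overline\Om\times[0,T)$ such that, for all test functions $z(x,t)\in\R^m$, $\xi(x,t)\in\XX$ and $\chi(t)\ge0$,
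\begin{gather}
\int_0^T\!\!\int_\Gamma g\cdot z=\int_0^T\big[(\sigma,Ez)-(v,\dot z)-(f,z)\big]\dd t-(v_0,z(0)),\label{eq:V1}\\
\int\xi:\mathrm dq=\int_0^T\big[(\Aa\sigma,\dot\xi)-(v,\Div\xi)-\langle g,\xi\nu\rangle_\Gamma\big]\dd t+(\Aa\sigma_0,\xi(0)),\label{eq:V2}\\
\int\chi\dd H(q)\le\int_0^T\Big[\frac{\dot\chi}2\|U\|^2+\chi(f,v)-\chi\langle g,g\rangle_\Gamma\Big]\dd t+\frac{\chi(0)}2\|U_0\|^2.\label{eq:V3}
\end{gather}
\end{definition}

Identity \eqref{eq:V1} is the equation of motion, with $g=\sigma\nu$. Given $u_0\in BD(\Om)\cap L^2(\Om;\R^m)$, we define
\begin{equation}\label{eq:up}
u(t)=u_0+\int_0^tv\dd s,\qquad p=Eu-\Aa\sigma.
\end{equation}
Then \eqref{eq:V2} says that $q=\dot p$ in $\Om\times(0,T)$. On the lateral boundary, $q$ is the plastic slip $-(v+S^{-1}\sigma\nu)\odot\nu$.

\section{The dynamic elasto-plastic model}\label{sec:wp}

\noindent The following theorem is our main result.

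\begin{theorem}\label{thm:main}
Let $\Om$ be a bounded Lipschitz open set, $K$ a closed convex set with $0$ in its interior, and $T>0$. For all finite energy data there is a dissipative solution $U\in C([0,T];Y)$. Dissipative solutions are unique for all such data if and only if
\begin{equation}\tag{D}\label{D}
\KK_0=\KK.
\end{equation}
If \eqref{D} holds, then moreover:
\begin{enumerate}
\item Dissipative and variational solutions are the same, and they satisfy \eqref{eq:contr}.
\item The energy balance holds for all $t\in[0,T]$:
$$\frac12\|U(t)\|^2+H(q)(\overline\Om\times[0,t))+\int_0^t\langle g,g\rangle_\Gamma\dd s=\frac12\|U_0\|^2+\int_0^t(f,v)\dd s.$$
\item Assume that $f\in W^{1,1}(0,T;L^2(\Om))$, $v_0\in H^1(\Om)$, $\sigma_0\in\KK$ and $\sigma_0\nu+Sv_0=0$. Then $U$, $u$ and $p$ are Lipschitz on $[0,T]$, with values in $Y$, in $BD(\Om)$ and in the bounded measures on $\Om$, respectively. For a.e.\ $t$ we have $\sigma(t)\in\KK$,
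\begin{gather*}
\dot v-\Div\sigma=f\quad\text{and}\quad H(\dot p)=[\sigma:\dot p]\quad\text{in }\Om,\\
\sigma\nu=\Pi(-Sv)\quad\text{a.e. on }\Gamma,
\end{gather*}
where $\Pi$ is the projection onto $\overline{K\nu(x)}$ for the scalar product $S(x)^{-1}a\cdot b$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:crit}, condition \eqref{D} holds when $K$ is bounded. For the model of \cite{BM} one has $\Pi(-Sv)=-\max(-1,\min(v/\lambda,1))$, and item (3) gives the solution constructed there.
\end{remark}

The proof occupies the remainder of this section.

\subsection{Existence}\label{sec:exist}

We use a variational inequality for the stress, in the spirit of \cite{DL}. Let $\CC$ be either $\KK_0$ or $\KK$. For $U=(v,\sigma)\in Y$ with $\sigma\in\CC$, let $\Op_\CC U$ be the set of all $(-\Div\sigma,\eta)\in Y$ such that
\begin{equation}\label{eq:VI}
(\Aa\eta,\tau-\sigma)-(v,\Div(\tau-\sigma))-\langle\sigma\nu,\tau\nu-\sigma\nu\rangle_\Gamma\le0\qquad\text{for all }\tau\in\CC.
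\end{equation}

\begin{proposition}\label{prop:exist}
The operator $\Op_\CC$ is maximal monotone. Its domain contains all $(v,\sigma)\in H^1(\Om;\R^m)\times\CC$ with $\sigma\nu+Sv=0$, and is dense in $L^2(\Om;\R^m\times K)$. For finite energy data, the weak solution of $\dot U+\Op_\CC U\ni F$, $U(0)=U_0$, is a dissipative solution.
\end{proposition}

We call it the \emph{$\CC$-solution}.

\begin{proof}
Monotonicity follows by writing \eqref{eq:VI} for two elements, each tested with the stress of the other, and adding. Given $(a,\beta)\in Y$, let $\sigma$ minimize over $\CC$ the coercive functional
$$(\Aa(\tau-\beta),\tau-\beta)+\|a+\Div\tau\|_2^2+\langle\tau\nu,\tau\nu\rangle_\Gamma.$$
The minimality condition is \eqref{eq:VI} with $v=a+\Div\sigma$ and $\eta=\beta-\sigma$. So $I+\Op_\CC$ is onto. If $v\in H^1$ and $\sigma\nu+Sv=0$, then \eqref{eq:VI} holds with $\eta=-\Aa^{-1}Ev$ by \eqref{eq:green}. In particular, the domain contains $C_c^\infty(\Om;\R^m\times K)$, whence its density.

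Let $U$ be a strong solution. For a.e.\ $t$ we have $\dot v-\Div\sigma=f$, and \eqref{eq:VI} holds with $\eta=-\dot\sigma$. Fix $(k,\tau)\in\R^m\times K$ and a Lipschitz $\varphi:\Om\to[0,1]$. Test \eqref{eq:VI} with $\sigma+\varphi(\tau-\sigma)\in\CC$, and apply \eqref{eq:green} to $\varphi(\tau-\sigma)$ and $z=k$. This gives
\begin{multline}\label{eq:loc}
\int_\Om\Big(\varphi\,\Aa\dot\sigma:(\sigma-\tau)+\varphi\,(\dot v-f)\cdot(v-k)+(v-k)\cdot(\sigma-\tau)\nabla\varphi\Big)\\
\le\int_\Gamma\varphi\,S^{-1}(\sigma\nu+Sk)\cdot(\tau\nu-\sigma\nu)\le\frac14\int_\Gamma\varphi\,S^{-1}(Sk+\tau\nu)\cdot(Sk+\tau\nu).
\end{multline}
By homogeneity the restriction $\varphi\le1$ can be dropped. Integration in time yields \eqref{eq:diss} for every Lipschitz $\varphi(x,t)\ge0$. This inequality is stable under convergence of the data in $L^2$ and of the solutions in $C([0,T];Y)$, so it extends to weak solutions.
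\end{proof}

\subsection{Dissipative solutions are variational}

This implication does not use \eqref{D}. We take from \cite{BM} the idea of reading \eqref{eq:diss} as an inequality between measures, and from \cite{BC} that of using the unconstrained vector $k$ to bound the normal stress. Here both are applied in space and time.

\begin{proposition}\label{prop:dv}
Every dissipative solution is a variational solution.
\end{proposition}

\begin{proof}
\textbf{Step 1: Variable test vectors.} Let $G(z)$ be the right-hand side of \eqref{eq:V1}, let $P(\xi)$ be that of \eqref{eq:V2} without the term containing $g$, and set
$$\mu(\varphi)=\int_0^T\!\!\int_\Om\Big(\frac12|U|_\Aa^2\dot\varphi-v\cdot\sigma\nabla\varphi+f\cdot v\,\varphi\Big)+\frac12\int_\Om|U_0|_\Aa^2\varphi(0).$$
These are distributions on $\R^n\times(-\infty,T)$ supported in $\overline\Om\times[0,T)$. Expanding \eqref{eq:diss} and using $\int_\Om k\cdot\tau\nabla\varphi=\int_\Gamma\varphi\,k\cdot\tau\nu$, we get
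\begin{equation}\label{eq:exp}
\mu(\varphi)+G(\varphi k)-P(\varphi\tau)+\frac14\int_0^T\!\!\int_\Gamma\varphi\,S^{-1}(Sk-\tau\nu)\cdot(Sk-\tau\nu)\ge0.
\end{equation}
For each $(k,\tau)$, the left-hand side is a non-negative distribution, hence a Radon measure. Since $(k,\tau)$ ranges over a neighborhood of $0$, it follows that $\mu\ge0$, $G$ and $P$ are Radon measures. Write the four terms of \eqref{eq:exp} as densities with respect to a common measure. Outside a null set, the inequality between densities holds for a countable dense set of $(k,\tau)\in\R^m\times K$, and thus for all of them. So \eqref{eq:exp} remains valid for bounded Borel functions $k(x,t)\in\R^m$ and $\tau(x,t)\in K$.

\medskip
\noindent\textbf{Step 2: The normal stress.} Take $\tau=0$, replace $k$ by $sk$, and optimize in $s\in\R$:
$$|G(\varphi k)|^2\le\mu(\varphi)\int_0^T\!\!\int_\Gamma\varphi\,Sk\cdot k.$$
Hence $G$ is carried by $\Gamma\times(0,T)$, with a density $g$ which is square integrable on $\Gamma\times(0,T')$ for all $T'<T$. This is \eqref{eq:V1}.

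\medskip
\noindent\textbf{Step 3: The energy inequality.} Define the Radon measure $q$ by \eqref{eq:V2}. By Step 2 and approximation, we may take $k=S^{-1}(\tau\nu-2g)$ on $\Gamma\times(0,T)$ in \eqref{eq:exp}. We find
$$\int\varphi\,\tau:\mathrm dq+\int_0^T\!\!\int_\Gamma\varphi\,S^{-1}g\cdot g\le\mu(\varphi).$$
Taking the supremum over bounded Borel $K$-valued $\tau$, with $\varphi=\chi(t)$ on $\overline\Om$, we obtain \eqref{eq:V3}. Finally, letting $\chi$ increase to $1$ along functions which are non-increasing on $[0,T)$ shows that $q$ is bounded and $g\in L^2(\Gamma\times(0,T))$.
\end{proof}

\subsection{Uniqueness}\label{sec:uniq}

We show that a variational solution is an integral solution in the sense of B\'enilan \cite{Be}. We then use the doubling of variables of Kru\v zkov \cite{K}, in time only, so that the boundary does not interfere.

\begin{proposition}\label{prop:uniq}
If \eqref{D} holds, every variational solution is equal to the $\KK$-solution.
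\end{proposition}

\begin{proof}
\textbf{Step 1: Time averages.} Let $\chi\ge0$ be a test function with $\int_0^T\chi=1$, and write $\sigma_\chi=\int_0^T\chi\sigma\dd t$, and likewise $v_\chi$, $f_\chi$, $g_\chi$. By convexity of $K$ and \eqref{eq:V1},
\begin{equation}\label{eq:av1}
\sigma_\chi\in\KK,\qquad\Div\sigma_\chi=-\int_0^T\dot\chi v\dd t-\chi(0)v_0-f_\chi,\qquad\sigma_\chi\nu=g_\chi.
\end{equation}
Taking $\xi=\chi\tau$ in \eqref{eq:V2}, we get
\begin{equation}\label{eq:av2}
\int_0^T\dot\chi(\Aa\sigma,\tau)\dd t+\chi(0)(\Aa\sigma_0,\tau)-(v_\chi,\Div\tau)-\langle g_\chi,\tau\nu\rangle_\Gamma\le\int\chi\dd H(q)
\end{equation}
for $\tau\in C^\infty(\overline\Om;K)$. By \eqref{D}, this holds for all $\tau\in\KK$.

\medskip
\noindent\textbf{Step 2: Comparison with a fixed state.} Let $V=(z,\tau)$ and $W=(-\Div\tau,\eta)\in\Op_\KK V$, and put
$$J=\frac12\int_0^T\dot\chi\|U-V\|^2\dd t+\frac{\chi(0)}2\|U_0-V\|^2.$$
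Expand the squares. The terms in $\|V\|^2$ cancel, and \eqref{eq:V3}, \eqref{eq:av1}, \eqref{eq:av2} give
$$J\ge\int_0^T\chi\big[\langle g,g-\tau\nu\rangle_\Gamma-(f,v-z)\big]\dd t+(z,\Div\sigma_\chi)-(v_\chi,\Div\tau).$$
The inequality \eqref{eq:VI} for $(V,W)$, tested with $\sigma_\chi$, reads
$$(z,\Div\sigma_\chi)\ge(z,\Div\tau)+(\Aa\eta,\sigma_\chi-\tau)-\langle\tau\nu,g_\chi-\tau\nu\rangle_\Gamma.$$
The boundary terms add up to $\int_0^T\chi\langle g-\tau\nu,g-\tau\nu\rangle_\Gamma\dd t\ge0$. Therefore
\begin{equation}\label{eq:int}
\frac12\int_0^T\dot\chi\|U-V\|^2\dd t+\frac{\chi(0)}2\|U_0-V\|^2\ge\int_0^T\chi\langle W-F,U-V\rangle\dd t.
\end{equation}
By homogeneity, this holds for every test function $\chi\ge0$.

\medskip
\noindent\textbf{Step 3: Doubling the time variable.} Now let $V$ be a strong solution on $[0,T+1]$ with a smooth source $\tilde F$, so that $W=\tilde F-\dot V\in\Op_\KK V$ a.e. Let $\varrho_\e$ be a mollifier supported in $(0,\e)$. For a.e.\ $s$, apply \eqref{eq:int} to $V(s)$, $W(s)$ and $t\mapsto\chi(t)\varrho_\e(s-t)$, and integrate in $s$. Integrating by parts in $s$ the term containing $\varrho_\e'$, we get
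\begin{multline*}
\frac12\iint\dot\chi(t)\varrho_\e(s-t)\|U(t)-V(s)\|^2\dd s\dd t+\frac{\chi(0)}2\int\varrho_\e(s)\|U_0-V(s)\|^2\dd s\\
\ge\iint\chi(t)\varrho_\e(s-t)\langle\tilde F(s)-F(t),U(t)-V(s)\rangle\dd s\dd t.
\end{multline*}
Let $\e\to0$. Then let $V(0)\to U_0$ and $\tilde F\to F$ in $L^2$, so that $V$ converges uniformly on $[0,T]$ to the $\KK$-solution $\hat U$. We obtain $\int_0^T\dot\chi\|U-\hat U\|^2\dd t\ge0$. Choosing $\chi$ non-increasing on $[0,T)$ gives $U=\hat U$.
\end{proof}

Propositions \ref{prop:exist}, \ref{prop:dv} and \ref{prop:uniq} prove existence, uniqueness under \eqref{D}, and item (1).

\subsection{Energy balance}

Assume \eqref{D}, and denote by $U^\delta=(v^\delta,\sigma^\delta)$, $f^\delta$, $g^\delta$ the convolutions in time with $\varrho_\delta$. For $\delta<t<T$, take $\chi=\varrho_\delta(t-\cdot)$. Then \eqref{eq:av1} gives $\sigma^\delta(t)\in\KK$ and $\Div\sigma^\delta=\dot v^\delta-f^\delta$, and \eqref{eq:av2} with $\tau=\sigma^\delta(t)$ becomes
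$$-\frac12\frac{\mathrm d}{\mathrm dt}\|U^\delta\|^2+(f^\delta,v^\delta)-\langle g^\delta,g^\delta\rangle_\Gamma\le\int\varrho_\delta(t-s)\dd H(q)(x,s).$$
Multiply by a non-negative $\chi\in C_c^\infty(0,T)$, integrate, and let $\delta\to0$. We obtain the reverse of \eqref{eq:V3}, which is thus an equality for such $\chi$. As $U$ is continuous, the energy balance follows between any two times in $(0,T)$. Since $U(0)=U_0$, letting $\chi$ decrease to $\mathbf 1_{\{0\}}$ on $[0,T)$ in \eqref{eq:V3} shows that $H(q)(\overline\Om\times\{0\})=0$. This proves item (2).

\subsection{Flow rule and boundary condition}

Under the assumptions of item (3), $U$ is a strong solution, hence Lipschitz. For a.e.\ $t$, \eqref{eq:VI} says that $\sigma=\sigma(t)$ maximizes over $\KK=\KK_0$ the form $\ell=\ell_{e,v,w}$, where $e=\Aa\dot\sigma$ and $w=-S^{-1}\sigma\nu$. Lemma \ref{lem:rep} shows that $v(t)\in BD(\Om)$ and provides a measure $q_t$, equal to $\dot p(t)$ in $\Om$, with
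$$H(q_t)(\overline\Om)=\ell(\sigma)\le(f,v)-\langle\dot U,U\rangle\le C.$$
Together with \eqref{eq:up}, this gives the Lipschitz continuity of $p$ and $u$.

Choose $\tau_j\in C^\infty(\overline\Om;K)$ with $\tau_j\to\sigma$ in $X$. The non-negative measures $H(q_t)-\tau_j:q_t$ have total mass $\ell(\sigma)-\ell(\tau_j)\to0$. For $\varphi\in C_c^\infty(\Om)$ we have $\int\varphi\tau_j:\mathrm dq_t=\ell(\varphi\tau_j)\to\ell(\varphi\sigma)$, whence $H(\dot p)=[\sigma:\dot p]$. On $\Gamma$, passing to a subsequence which converges a.e., we find
$$\sigma\nu\in\overline{K\nu},\qquad\sigma\nu\cdot(w-v)=H((w-v)\odot\nu)=\sup_{y\in K\nu}y\cdot(w-v).$$
Since $w-v=S^{-1}(-Sv-\sigma\nu)$, this means that $\sigma\nu=\Pi(-Sv)$. Item (3) is proved.

\subsection{Necessity of the density condition}

Suppose that $\sigma^*\in\KK\setminus\KK_0$, and let $\sigma_\e$ minimize over $\KK$
$$(\Aa(\tau-\sigma^*),\tau-\sigma^*)+\|\Div(\tau-\sigma^*)\|_2^2+\e\langle\tau\nu,\tau\nu\rangle_\Gamma.$$
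Comparison with $\tau=\sigma^*$ shows that $\sigma_\e$ is bounded in $X$ and converges weakly to $\sigma^*$. We can thus fix $\e$ such that $\sigma_\e\notin\KK_0$. The minimality condition is \eqref{eq:VI} with $v_\e=\Div(\sigma_\e-\sigma^*)/\e$ and $\eta=(\sigma^*-\sigma_\e)/\e$. So $U_0=(v_\e,\sigma_\e)\in D(\Op_\KK)$, and the $\KK$-solution $U$ with $f=0$ is Lipschitz.

Assume that $U$ is also the $\KK_0$-solution. For $W\in\Op_{\KK_0}V$, monotonicity and approximation by strong solutions give
$$\langle U(t)-U_0,U_0-V\rangle\le\tfrac12\|U(t)-V\|^2-\tfrac12\|U_0-V\|^2\le-\int_0^t\langle W,U-V\rangle\dd s.$$
A weak limit point $W_0$ of $(U_0-U(t))/t$, as $t\to0$, then satisfies $\langle W_0-W,U_0-V\rangle\ge0$. By maximality $U_0\in D(\Op_{\KK_0})$, which contradicts $\sigma_\e\notin\KK_0$. We have thus found two dissipative solutions with the same data, and Theorem \ref{thm:main} is proved.\qed

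\section{Density of smooth admissible stresses}\label{sec:dens}

\noindent For a unit vector $\theta$, let $L_\theta=\{\tau\in\XX:\tau\theta=0\}$ be the space of stresses which exert no force on the plane $\theta^\perp$. Our conditions concern the position of these spaces relative to $K^\infty$. A convex cone is called pointed if it contains no line.

\begin{theorem}\label{thm:dens}
Condition \eqref{D} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\Om$ is Lipschitz, $K^\infty\cap L_\theta=\{0\}$ for all $\theta$, and $K^\infty$ is pointed or is a line;
\item[(b)] $\Om$ is Lipschitz, and $L_\theta$ meets the interior of $K^\infty$ for all $\theta$;
\item[(c)] $\Om$ is of class $C^{1,1}$, in the scalar case, with $K$ arbitrary.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (a) includes all bounded sets. It includes the cylinders around the hydrostatic axis with bounded section (Von Mises, Tresca, Hill), for which $K^\infty=\R I$. It also includes the Mohr--Coulomb criterion with friction angle in $(0,\pi/2)$, for which the non-zero elements of $K^\infty$ are negative definite. Case (b) includes $K=\XX$.

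On $L_\theta$, the deviatoric part satisfies $|\tau_D|\ge a_n|\operatorname{tr}\tau|$ with $a_n=(n(n-1))^{-1/2}$, and equality holds at $\theta\otimes\theta-I$. So the Drucker--Prager set $\{|\tau_D|+a\operatorname{tr}\tau\le1\}$ falls under (a) if $0\le a<a_n$ and under (b) if $a>a_n$. We do not know whether \eqref{D} holds for $a=a_n$ or for the Rankine set $\{\tau\le I\}$, nor whether (c) extends to the vectorial case.
\end{remark}

\subsection{A boundary estimate}

For $x\in\Gamma$ and small $r$, there is a point $x_r$ with $|x_r-x|\le Cr$ and $\operatorname{dist}(x_r,\Om)\ge r$. For $y\in\overline\Om$ we write
$$d=|y-x_r|,\qquad\theta=(y-x_r)/d.$$
Then $d$ is comparable to $r+|x-y|$, and for each $\gamma>0$ and $u\in L^1(\Om)$,
\begin{equation}\label{eq:Rr}
|R_ru(x)|\le C_\gamma\,r^{\gamma+1-n}\int_\Om|u|\,d^{-\gamma-1}.
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\gamma>n$, and let $\mathfrak m$ be the measure with density $|a|$ in $\Om$ and $|b|$ on $\Gamma$, where $a\in L^2(\Om)$ and $b\in L^2(\Gamma)$. Then
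$$P_r\mathfrak m(x):=r^{\gamma+1-n}\int_{\overline\Om}(r+|x-y|)^{-\gamma}\dd\mathfrak m(y)$$
is bounded in $L^2(\Gamma)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Let $\mathcal P(x,y)$ be the kernel. As $\HH^{n-1}(\Gamma\cap B(y,s))\le Cs^{n-1}$, we have $\int_\Gamma\mathcal P(\cdot,y)\le C$ for all $y\in\R^n$. Also $\int_\Om\mathcal P(x,\cdot)\le Cr$. By the Cauchy--Schwarz inequality, $(P_r\mathfrak m(x))^2\le C\int_\Om\mathcal P(x,\cdot)|a|^2+C\int_\Gamma\mathcal P(x,\cdot)|b|^2$. It remains to integrate in $x\in\Gamma$.
\end{proof}

\subsection{Approximation of the stress}

In case (a), the normal trace controls the local averages of the whole stress.

\begin{proof}[Proof of Theorem \ref{thm:dens}, case (a)]
Let $\sigma\in\KK$, and let $\mathfrak m$ have density $|\Div\sigma|$ in $\Om$ and $|\sigma\nu|$ on $\Gamma$. By \eqref{eq:crit} and Lemma \ref{lem:poisson}, it is enough to show that, for some $\gamma>n$,
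\begin{equation}\label{eq:goal}
|R_r\sigma|\le C(1+P_r\mathfrak m)\quad\text{on }\Gamma.
\end{equation}

\noindent\textbf{Step 1: $K^\infty$ is pointed.} We may assume that $K^\infty\neq\{0\}$, since otherwise $K$ is bounded. The convex hull $Z$ of the unit vectors of $K^\infty$ is a compact subset of $K^\infty\setminus\{0\}$. For each unit $\theta$, the compact convex set $Z\theta$ does not contain $0$, so there is $\zeta\in\R^m$ with $\tau\theta\cdot\zeta>0$ on $Z$. This condition is open in $\theta$ and convex in $\zeta$. A partition of unity on the sphere thus gives a smooth choice $\zeta(\theta)$. By compactness, there are $c,C_0>0$ such that
$$\tau\theta\cdot\zeta(\theta)\ge c|\tau|-C_0\qquad\text{for all }\tau\in K,\ |\theta|=1.$$
The field $z=d^{-\gamma}\zeta(\theta)$ is smooth on $\overline\Om$, and $|Ez+\gamma d^{-\gamma-1}\zeta(\theta)\odot\theta|\le C_1d^{-\gamma-1}$ with $C_1$ independent of $\gamma$. Fix $\gamma>n$ with $c\gamma\ge C_1+1$. Then $-\sigma:Ez\ge(|\sigma|-\gamma C_0)d^{-\gamma-1}$, and \eqref{eq:green} gives
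$$\int_\Om|\sigma|\,d^{-\gamma-1}\le Cr^{n-\gamma-1}+C\int d^{-\gamma}\dd\mathfrak m.$$
With \eqref{eq:Rr}, this is \eqref{eq:goal}.

\medskip
\noindent\textbf{Step 2: $K^\infty=\R B$.} We are then in the vectorial case, and $B$ is invertible. The set $K\cap B^\perp$ has trivial recession cone, so it is bounded. Hence $\bar\sigma=\pi B+\sigma'$, where $\pi$ is scalar, $\sigma'$ is bounded, and both vanish outside $\Om$. Since $|\Div\bar\sigma|\le\mathfrak m$ and $B\nabla\pi=\Div\bar\sigma-\Div\sigma'$ in $\R^n$,
$$|\nabla(\pi*\rho_r)(y)|\le Cr^{-n}\mathfrak m(B(y,r))+Cr^{-1}.$$
Now $\pi*\rho_r$ vanishes at $x_r$. Integrating along the segment from $x_r$ to $x+ra_j$, we get $|R_r\sigma(x)|\le C+Cr^{1-n}\mathfrak m(B(x,Cr))$, which implies \eqref{eq:goal}.
\end{proof}

\subsection{Approximation of the velocity}

In cases (b) and (c) we argue by duality. By the Hahn--Banach theorem and Lemma \ref{lem:rep}, it suffices to prove that
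\begin{equation}\label{eq:dual}
\ell(\sigma)\le H(p)(\Om)+\int_\Gamma H((w-v)\odot\nu)\qquad\text{for all }\sigma\in\KK,
\end{equation}
whenever $\ell=\ell_{e,v,w}$, $v\in BD(\Om)$, $p=Ev-e$, and the right-hand side is finite.

\begin{lemma}\label{lem:G}
Let $v\in BD(\Om)\cap L^2(\Om;\R^m)$ and $Ev=e+p$, with $e\in L^2(\Om;\XX)$ and $H(p)(\Om)<\infty$. If $R_rv$ is bounded in $L^2(\Gamma)$ as $r\to0$, then $v\in L^2(\Gamma)$ and $\ell_{e,v,v}(\sigma)\le H(p)(\Om)$ for all $\sigma\in\KK$.
\end{lemma}

\begin{proof}
We have $R_rv\to v$ in $L^2(\Om)$ and $ER_rv=e_r+R_rp$, where $e_r\to e$ in $L^2(\Om)$. By Fubini's theorem and dominated convergence, $\int_\Om\psi R_r\mu\to\int_\Om\psi\dd\mu$ for every bounded measure $\mu$ on $\Om$ and $\psi\in C(\overline\Om)$. Green's formula against smooth fields then shows that $R_rv$ converges weakly in $L^2(\Gamma)$ to the trace of $v$. Finally, since $\sigma\in K$ a.e.,
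$$-(e_r,\sigma)-(R_rv,\Div\sigma)+\int_\Gamma R_rv\cdot\sigma\nu=(\sigma,R_rp)\le\int_\Om R_r\big(H(p)\big),$$
and we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}, case (b)]
There is a smooth map $\Theta$ on the unit sphere with $\Theta(\theta)\in L_\theta\cap\operatorname{int}K^\infty$. Indeed, one can locally project a fixed element onto $L_\theta$, and then use a partition of unity. If $H(\beta)<\infty$, then $\tau:\beta\le0$ for all $\tau\in K^\infty$. So there is $\delta>0$ such that
\begin{equation}\label{eq:polar}
\delta|\beta|\le-\Theta(\theta):\beta\qquad\text{whenever }H(\beta)<\infty,\ |\theta|=1.
\end{equation}
With $\beta=(w-v)\odot\nu$ and $\theta=\nu$, this gives $w=v$ on $\Gamma$. Let $\mathfrak m$ have density $|e|$ in $\Om$ and $|w|$ on $\Gamma$, so that $|E\bar v|\le|p|+\mathfrak m$ in $\R^n$.

Consider $\xi=d^{-\gamma}\Theta(\theta)$. Since $\Theta(\theta)\theta=0$, we have $|\Div\xi|\le C_1d^{-\gamma-1}$ and $|\xi|\le C_1d^{-\gamma}$, with $C_1$ independent of $\gamma$. By \eqref{eq:polar} and Lemma \ref{lem:rep},
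\begin{equation}\label{eq:b1}
\delta\int_\Om d^{-\gamma}\dd|p|\le-\ell(\xi)\le C_1\int_\Om|v|\,d^{-\gamma-1}+C_1\int d^{-\gamma}\dd\mathfrak m.
\end{equation}
For a unit vector $a$, let $v_a=\bar v\cdot a$ in the vectorial case and $v_a=\bar v$ in the scalar case. Then $\big|\partial_a|v_a|\big|\le|\partial_av_a|\le|E\bar v|$ as measures. Testing with $d^{-\gamma}\theta\cdot a$ gives
$$\int_\Om|v_a|\big((\gamma+1)(\theta\cdot a)^2-1\big)d^{-\gamma-1}\le\int d^{-\gamma}\dd|E\bar v|.$$
The mean of $|v_a|(\theta\cdot a)^2$ over all $a$ is at least $c|v|$, with $c=c(n)>0$. Therefore
\begin{equation}\label{eq:b2}
(c\gamma-1)\int_\Om|v|\,d^{-\gamma-1}\le\int_\Om d^{-\gamma}\dd|p|+\int d^{-\gamma}\dd\mathfrak m.
\end{equation}
For large $\gamma$, \eqref{eq:b1} and \eqref{eq:b2} yield $\int_\Om|v|d^{-\gamma-1}\le C\int d^{-\gamma}\dd\mathfrak m$. By \eqref{eq:Rr}, $|R_rv|\le CP_r\mathfrak m$ on $\Gamma$. Lemmas \ref{lem:poisson} and \ref{lem:G} now give \eqref{eq:dual}.
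\end{proof}

The next lemma holds in both the scalar and the vectorial case.

\begin{lemma}\label{lem:C11}
If $\Om$ is of class $C^{1,1}$ and $\sigma\in\KK$, then $\sigma\nu\in\overline{K\nu}$ a.e.\ on $\Gamma$.
\end{lemma}

\begin{proof}
Almost every $x_0\in\Gamma$ is a Lebesgue point of $\sigma\nu$ and satisfies (see \cite[Section 2.4.3]{EG})
$$\omega(r):=r^{1-n}\int_{\Om\cap B(x_0,2r)}\big(|\sigma|^2+|\Div\sigma|\big)\to0.$$
Choose coordinates in which $x_0=0$, $\nu(0)=e_n$, and $\Om$ is locally $\{x_n<h(x')\}$ with $|h(x')|\le c_0|x'|^2$. Let $\psi\ge0$ be smooth, supported in the unit ball of $\R^{n-1}$, with integral $1$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,-2c_0]$ and $\chi=1$ on $[-c_0,\infty)$. Given $b\in\R^m$, apply \eqref{eq:green} to the field equal to $r^{1-n}\psi(x'/r)\chi(x_n/r^2)\,b$ near $0$ and to zero in the rest of $\Om$. Its support has volume $O(r^{n+1})$.

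The boundary integral tends to $(\sigma\nu)(0)\cdot b$. The term containing $\chi'$ is an average of $\sigma e_n\cdot b$, so it is at most $H(b\odot e_n)$. The terms containing $\nabla\psi$ and $\Div\sigma$ are $O(\omega(r)^{1/2})$ and $O(\omega(r))$. Thus $(\sigma\nu)(0)\cdot b\le\sup_{y\in Ke_n}y\cdot b$ for all $b$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}, case (c)]
Let $v_j$ and $w_j$ be the truncations of $v$ and $w$ at the levels $\pm j$. By the chain rule in $BV$ \cite{AFP}, $Dv_j=\vartheta_jDv$, with $0\le\vartheta_j\le1$ and $\vartheta_j\to1$ a.e. Since $v_j$ is bounded, Lemma \ref{lem:G} applies to $Dv_j=\vartheta_je+\vartheta_jp$. Moreover, $w_j-v_j$ lies between $0$ and $w-v$. Using Lemma \ref{lem:C11}, we get
$$\ell_{\vartheta_je,v_j,w_j}(\sigma)\le H(p)(\Om)+\int_\Gamma(w_j-v_j)\,\sigma\nu\le H(p)(\Om)+\int_\Gamma H((w-v)\nu).$$
Letting $j\to\infty$ gives \eqref{eq:dual}.
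\end{proof}

\section{Non-uniqueness of dissipative solutions}\label{sec:ex}

\noindent The following result holds in both the scalar and the vectorial case, and for any $\Aa$.

\begin{theorem}\label{thm:ex}
Let $n=3$, $K=\{\tau\in\XX:|\tau e_3|\le1\}$, $S=I$ and $0<\alpha<1$. There are a bounded domain $\Om$ of class $C^{1,\alpha}$, a time $T>0$ and a load $f\in C_c^\infty(\Om\times(0,T);\R^m)$ for which the problem with $U_0=0$ has two distinct dissipative solutions, both in $W^{1,\infty}(0,T;Y)$.
\end{theorem}

\subsection{Construction of the domain}

We set $b=1$ in the scalar case and $b=e_1$ in the vectorial case. We look for a horizontal stress which exerts the force $b$ on a horizontal part of the boundary. The boundary will be the graph of a function whose critical set has positive area and whose critical values fill an interval. Such failures of Sard's theorem go back to Whitney \cite{W}; ours is close in spirit to the functions without the weak Sard property of Alberti, Bianchini and Crippa \cite{ABC}. We need in addition that the level sets branch at every scale, so that the force can be carried by a square integrable stress.

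\begin{proposition}\label{prop:dom}
For $0<\alpha<1$, there are a bounded $C^{1,\alpha}$ domain $\Om\subset\R^3$, a compact set $\Sigma\subset\Gamma$ with $\HH^2(\Sigma)>0$ on which $\nu=e_3$, and a field $\sigma^*\in X$ such that
$$\sigma^*e_3=0\quad\text{a.e. in }\Om,\qquad\sigma^*\nu=b\,\mathbf 1_\Sigma\quad\text{a.e. on }\Gamma.$$
\end{proposition}

In particular, $2\sigma^*\in\KK$ violates the conclusion of Lemma \ref{lem:C11}.

\begin{proof}
\textbf{Step 1: The squares.} Fix an even integer $N$ with $N^{1-\alpha}>2$. Constants may depend on $N$. Put $s_0=1$ and
$$s_{k+1}=\Big(1-\frac1{(k+2)^2}\Big)\frac{s_k}N,\qquad\e_k=\frac{s_k}{4N(k+2)^2},\qquad\delta_k=\Big(\frac2{N^2}\Big)^k.$$
Then $N^ks_k$ decreases to $1/2$. The square of generation $0$ is $[0,1]^2$. A square $Q$ of generation $k$ has side $s_k$ and center $c_Q$. Divide it into $N^2$ equal cells, and call the union of their boundaries the grid of $Q$. The children of $Q$ are the closed squares of side $s_{k+1}$ concentric with the cells. They lie at distance $2\e_k$ from the grid. Since $N$ is even, the horizontal and vertical segments through $c_Q$ belong to the grid, and the children form $N^2/2$ pairs which are symmetric about $c_Q$. Label the pairs by $0,\dots,N^2/2-1$, and let $j(Q')$ be the label of the child $Q'$.

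Define heights by $t_{[0,1]^2}=2$ and $t_{Q'}=t_Q-j(Q')\delta_{k+1}$, and let $I_Q=(t_Q-\delta_k,t_Q)$. Up to endpoints, the intervals of the pairs of children form a partition of $I_Q$. Let $\Sigma'$ be the set of points lying in a square of every generation. Each square of generation $k$ meets $\Sigma'$ in a set of area $N^{-2k}/4$.

\medskip
\noindent\textbf{Step 2: The domain.} For $Q'$ of generation $k+1$, choose a smooth $\chi_{Q'}:\R^2\to[0,1]$ which equals $1$ on $Q'$ and vanishes outside the cell of $Q'$ and within distance $\e_k$ of the boundary of that cell. We can arrange that $|D^i\chi_{Q'}|\le C\e_k^{-i}$ for $i=1,2$. Set
$$h=2-\sum_{k\ge0}h_k,\qquad h_k=\sum_{Q'\text{ of generation }k+1}j(Q')\,\delta_{k+1}\,\chi_{Q'}.$$
The terms of $h_k$ have disjoint supports, so
$$\|h_k\|_{C^{1,\alpha}}\le C\delta_k\e_k^{-1-\alpha}\le C(k+2)^4(2N^{\alpha-1})^k.$$
Thus $h\in C^{1,\alpha}(\R^2)$, $1\le h\le2$, and $h=2$ outside $[0,1]^2$. Moreover $\nabla h=0$ on $\Sigma'$, and $h(\Sigma'\cap Q)\subset\overline{I_Q}$ for every square $Q$. By modifying a smooth domain with a large flat top, we obtain a bounded $C^{1,\alpha}$ domain $\Om$ which coincides with $\{x_3<h(x')\}$ in $(-1,2)^2\times(0,\infty)$. Let $\Sigma$ be the graph of $h$ over $\Sigma'$. Then $\nu=e_3$ on $\Sigma$ and $\HH^2(\Sigma)=1/4$.

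\medskip
\noindent\textbf{Step 3: An estimate in horizontal slices.} For $Q$ of generation $k$, let $B_Q$ be the disc of center $c_Q$ and radius $\e_k$. Join $c_Q$ to the center of a child $Q'$ as follows. Move horizontally to the grid line containing the nearer vertical side of the cell of $Q'$, then vertically to the midpoint of that side, then horizontally to $c_{Q'}$.

The $\e_{k+1}$-neighborhood of this path lies in $Q$. We claim that $h\ge t_{Q'}$ on this neighborhood and on $B_Q$. Indeed, $h=t_Q$ at the points of $Q$ within $\e_k$ of its grid. Any other point of the neighborhood lies in the cell of $Q'$, and is either outside $Q'$ or within $\e_{k+1}$ of the grid of $Q'$. At such a point $h_i=0$ for all $i>k$, and $h_k\le j(Q')\delta_{k+1}$.

So, for $t\in I_{Q'}$, the discs $B_Q$ and $B_{Q'}$ are joined in $Q\cap\{h>t\}$ by a chain of at most $C(k+2)^2$ discs. Their radii are comparable to $\e_k$, and two consecutive ones share a disc of comparable radius.

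Let $z\in C^\infty(\overline\Om;\R^m)$, and let $E'z$ be the orthogonal projection of $Ez$ onto $L_{e_3}$. It is the horizontal gradient of $z'=z$ in the scalar case, and the horizontal symmetric gradient of $z'=(z_1,z_2)$ in the vectorial case. Let $z_Q(t)$ be the mean of $z'(\cdot,t)$ over $B_Q$, and put
$$D_Q(t)=\|E'z(\cdot,t)\|_{L^2(Q\cap\{h>t\})}.$$
For each disc $B$ of the chain, the Korn--Poincar\'e inequality gives an infinitesimal rigid motion $r_B$ (a constant in the scalar case), with the same mean on $B$ as $z'(\cdot,t)$, such that $\|z'(\cdot,t)-r_B\|_{L^2(B)}\le C\e_kD_Q(t)$. For two consecutive discs, the difference of these affine maps is at most $CD_Q(t)$ on the common disc. As $s_k/\e_k\le C(k+2)^2$, it is at most $C(k+2)^2D_Q(t)$ on $Q$. Summing along the chain, we get $|z_{Q'}(t)-r_{B_Q}(c_{Q'})|\le C(k+2)^4D_Q(t)$. The same holds for the child $Q''$ paired with $Q'$. Since $r_{B_Q}$ is affine and $c_{Q'}+c_{Q''}=2c_Q$,
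\begin{equation}\label{eq:slice}
|z_{Q'}(t)+z_{Q''}(t)-2z_Q(t)|\le C(k+2)^4D_Q(t)\qquad\text{for }t\in I_{Q'}.
\end{equation}

\noindent\textbf{Step 4: A trace inequality.} Let $m_k$ be the average, over the $N^{2k}$ squares of generation $k$, of the mean of $b\cdot z$ on $B_Q\times I_Q\subset\Om$. Then $|m_0|\le C\|z\|_2$, and $m_k\to4\int_\Sigma b\cdot z$ by uniform continuity. By \eqref{eq:slice} and the Cauchy--Schwarz inequality,
\begin{align*}
|m_{k+1}-m_k|&\le C(k+2)^4N^{-2k}\delta_k^{-1}\sum_Q\int_{I_Q}D_Q(t)\dd t\\
&\le C(k+2)^4N^{-k}\delta_k^{-1/2}\|E'z\|_2=C(k+2)^42^{-k/2}\|E'z\|_2.
\end{align*}
Summing in $k$, we obtain $|\int_\Sigma b\cdot z|\le C(\|z\|_2+\|E'z\|_2)$. The Hahn--Banach and Riesz theorems now provide $\sigma^*\in L^2(\Om;L_{e_3})$ and $a\in L^2(\Om;\R^m)$ such that $\int_\Sigma b\cdot z=(\sigma^*,Ez)+(a,z)$ for all smooth $z$. By \eqref{eq:green}, $\sigma^*\in X$, with $\Div\sigma^*=a$ and $\sigma^*\nu=b\mathbf 1_\Sigma$.
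\end{proof}

\subsection{Two evolutions from rest}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take $\Om$, $\Sigma$ and $\sigma^*$ from Proposition \ref{prop:dom}. Every $\tau\in\KK_0$ satisfies $|\tau\nu|\le1$ a.e.\ on $\Sigma$, because smooth $K$-valued fields do. We shall drive the $\KK$-solution beyond this bound.

Let $T\ge1$ and $\Lambda>0$. The map $(v,\sigma)\mapsto\Lambda(v-2b,0)$ is monotone and Lipschitz. By Subsection \ref{sec:mono}, there is a strong solution of $\dot U+\Op_\KK U\ni(f,0)$, $U(0)=0$, with $f=\Lambda(2b-v)$. This load is Lipschitz in time with values in $L^2(\Om)$. Inequality \eqref{eq:loc} with $\varphi=1$, $k=2b$ and $\tau=0$ gives
\begin{equation}\label{eq:drive}
\|\sigma(T)\|_2^2+\Lambda\int_0^T\|v-2b\|_2^2\dd t\le CT,
\end{equation}
with $C$ independent of $T$ and $\Lambda$. As $\sigma(t)\pm\sigma^*\in\KK$, \eqref{eq:VI} yields, for a.e.\ $t$,
$$-\int_\Sigma\sigma\nu\cdot b=(\Aa\dot\sigma,\sigma^*)+(v,\Div\sigma^*).$$
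Moreover $(b,\Div\sigma^*)=\HH^2(\Sigma)$ by \eqref{eq:green}. Integrating in time and using \eqref{eq:drive}, we obtain
$$-\frac1T\int_0^T\!\!\int_\Sigma\sigma\nu\cdot b\ge2\HH^2(\Sigma)-CT^{-1/2}-C\Lambda^{-1/2}.$$
For large $T$ and $\Lambda$ this exceeds $\HH^2(\Sigma)$, so $\sigma(t)\notin\KK_0$ for a set of times of positive measure. The $\KK_0$-solution with the same data is strong, so its stress belongs to $\KK_0$ for a.e.\ $t$. The two solutions therefore differ.

By \eqref{eq:contr}, they still differ if $f$ is replaced by a sufficiently close element of $C_c^\infty(\Om\times(0,T);\R^m)$. Both are then strong solutions, hence Lipschitz in time, and both are dissipative by Proposition \ref{prop:exist}.
\end{proof}

\subsection{General constrained systems}

The proof of Proposition \ref{prop:dv} uses that the velocity is unconstrained. Without this structure, uniqueness fails for a purely algebraic reason.

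\begin{proposition}
Let $\Om=(0,1)$, $T=1$, $A_1=\operatorname{diag}(1,-1)$, $M=I$, $F=0$, $U_0=(6,4)$ and $\mathbf K=\{\kappa\in\R^2:\kappa_1-2\kappa_2\le1\}$. Then \eqref{eq:FS} has infinitely many solutions.
\end{proposition}

\begin{proof}
For $c\in[5/2,4]$, let $U_1=6\cdot\mathbf 1_{\{x>t\}}$, and let $U_2=4$ for $x<1-t$ and $U_2=c$ for $x>1-t$. Then $U$ takes its values in $\mathbf K$, and each $(U_i-\kappa_i)^2$ solves the same transport equation as $U_i$. So \eqref{eq:FS} holds provided that $A_\nu(U-\kappa)\cdot(U-\kappa)+|\kappa^+|^2\ge0$ at both endpoints. At $x=0$ we have $\kappa^+=(\kappa_1,0)$, and this quantity is $(4-\kappa_2)^2$. At $x=1$ we have $\kappa^+=(0,\kappa_2)$, and for $\kappa\in\mathbf K$ it equals
$$(6-\kappa_1)^2+2c\kappa_2-c^2\ge(6-\kappa_1)^2+c(\kappa_1-1)-c^2\ge5c-\tfrac54c^2\ge0.$$
Hence every $c\in[5/2,4]$ gives a solution.
\end{proof}

\end{document}
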